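# A short proof that positive Birkhoff sections characterize positively twisted Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asaoka, Bonatti and Marty proved that an Anosov flow on a closed oriented 3-manifold has a positive Birkhoff section if and only if it is $\mathbb R$-covered and positively twisted. We give a short proof of both implications. The section is obtained by smoothing one explicit circle-valued sum and taking a level set. The converse follows by integrating a closed 1-form around a hexagon.

## 1. Introduction

**Theorem** (Asaoka–Bonatti–Marty [ABM]). *Let $\phi$ be a smooth Anosov flow on a closed, connected, oriented 3-manifold $M$. Then $\phi$ admits a positive Birkhoff section if and only if it is $\mathbb R$-covered and positively twisted.*

### Previous proofs

The paper [ABM] gives one proof of "if". It realizes periodic lozenges by immersed Birkhoff annuli, refining a construction of Barbot [Ba2] to control their boundaries. It then computes the boundary signs and merges finitely many annuli by Fried's cut-and-paste desingularization [Fr2], with a further isotopy near the boundary orbits.

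It gives three proofs of "only if". Marty's uses linking numbers of partial sections. Asaoka's, which first appeared in [As], uses the drift of a loop lifted to the section. Both rest on Fenley's theorem that a flow which is not $\mathbb R$-covered has adjacent periodic lozenges [Fe2]. Bonatti's uses the transverse measures of Fried's pseudo-Anosov return map [Fr2].

Marty [Ma] later obtained a section with one boundary component and deduced that twisted flows are orbit equivalent to Reeb flows. His argument starts from the construction in [ABM]. Recent work such as [BTZ] quotes the theorem from [ABM], and I know of no independent proof.

### What is new

The theorem is not new. The contribution is a simpler proof.

* For "if", the annuli and their desingularization are replaced by a single formula, (2) below. No surfaces are cut or glued. The formula is smoothed by Schwartzman's averaging [Sc]. Criteria of this kind for sections with boundary are known [Fr1, Hr, CDHR], and Lemma 1 proves the one we need.
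* For "only if", the idea is Asaoka's drift, itself inspired by Barbot [Ba3]. We show that one ideal corner suffices in place of a whole lozenge. Only a small part of Fenley's theorem is then needed. We prove that part in Lemma 4, using his idea of recurrence.

We assume neither transitivity nor orientability of the foliations, and the non-orientable case needs no separate treatment. Sections are assumed tame in [ABM]. Here "if" produces a tame section and "only if" does not need tameness.

## 2. Background

### The orbit space

Let $X$ generate $\phi$, let $G=\pi_1(M)$, and let $Q\colon\widetilde M\to P$ be the quotient of the universal cover by the lifted flow. Fix an adapted metric, so that for every $t>0$ the map $\phi_t$ contracts strong stable leaves and expands strong unstable leaves. We use the following foundational facts [Ba1, Fe1]; see also the book [BM].

**(A)** $P$ is a plane and $Q$ is a locally trivial fibration by lines. The weak foliations project to transverse $G$-invariant foliations $L^s,L^u$ of $P$. The map $Q$ sends each strong leaf homeomorphically onto the corresponding leaf in $P$. Each leaf separates $P$, and two distinct leaves meet at most once. Two stable leaves that both meet two unstable leaves bound a trivially foliated rectangle. Finite unions of closed orbits correspond to closed, discrete, $G$-invariant subsets of $P$.

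**(B)** A weak leaf in $M$ is a plane, or else an annulus or Möbius band whose core is its only closed orbit. So if $g\ne1$ preserves a leaf in $P$, it fixes a point $\xi$ of that leaf, and $\xi$ is its only periodic point. On $Q^{-1}(\xi)$ we have $g=\phi_\tau$ for some $\tau\neq0$. Call $g$ *forward* at $\xi$ if $\tau>0$, and *backward* otherwise. A forward $g$ expands $L^s(\xi)$ and contracts $L^u(\xi)$, since it acts on the corresponding strong leaves as $g\phi_{-\tau}$.

Surfaces transverse to the flow are co-oriented by $X$, hence oriented, and this orients $P$. Orient the foliations so that (stable, unstable) is a positive frame. We picture stable leaves as pointing right and unstable leaves as pointing up. There are two such choices, and either will do. Each $g\in G$ preserves both orientations or reverses both.

The flow is *$\mathbb R$-covered* if the space of stable leaves in $P$ is Hausdorff.

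**(C)** If $\phi$ is $\mathbb R$-covered, its closed orbits are dense and one of the following holds.

1. $\phi$ is orbit equivalent to a suspension (this case is due to Solodov).
2. $P$ is the strip $\{|x-y|<1\}$. Then $\phi$ is called *positively twisted*.
3. $P$ is the strip $\{|x+y|<1\}$. Then $\phi$ is called *negatively twisted*.

In cases 2 and 3 the identification is an orientation-preserving homeomorphism that makes stable leaves horizontal and unstable leaves vertical.

### Birkhoff sections

A *Birkhoff section* is a smoothly immersed compact surface $S$ such that:

* its interior is embedded and transverse to $X$;
* its boundary covers a finite union $\Gamma$ of closed orbits;
* for some $T>0$, it meets every orbit segment of duration $T$.

The interior misses $\Gamma$, since otherwise it would cross itself. The *multiplicity* of an oriented boundary component is the degree with which it covers its orbit. The section is *positive* if $\Gamma\ne\emptyset$ and all multiplicities are positive.

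Let $N$ be the blow-up of $M$ along $\Gamma$, a compact manifold with interior $M\setminus\Gamma$. Near a boundary torus it has coordinates $(\beta,r,\alpha)$, with $\alpha,\beta\in\mathbb R/\mathbb Z$ and $r\geq0$. The blow-down $N\to M$ is
$$(\beta,r,\alpha)\mapsto(\beta,re^{2\pi i\alpha}).$$
The $\alpha$-circles are the *meridians*. We orient them counterclockwise as seen in $P$. The flow extends smoothly to $N$, and on $\partial N$ it maps meridians to meridians, preserving their orientation. The parametrization of $S$ also lifts smoothly to $N$. The section is *tame* if its lifted boundary is transverse to the closed orbits in $\partial N$.

With these conventions, a boundary component is positive exactly when, near it, meridians cross $S$ in the same direction as the flow.

## 3. A positively twisted flow has a positive Birkhoff section

### From circle-valued maps to sections

The *increment* of a circle-valued map along a path is the change of a continuous real lift along that path.

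**Lemma 1.** *Let $\Gamma$ be a nonempty finite union of closed orbits, and let $\theta\colon M\setminus\Gamma\to\mathbb R/\mathbb Z$ be continuous. Suppose that:*

*(a) $\theta$ has positive degree on the meridians of each orbit of $\Gamma$;*

*(b) for some $T$, its increment along every orbit segment of duration $T$ is at least $1$;*

*(c) near each point of $\Gamma$, it has a bounded continuous real lift on the complement of the two local weak leaves through that point.*

*Then $\Gamma$ is the boundary of a tame positive Birkhoff section.*

*Proof.* Every map from a torus to a circle is homotopic to a linear one. So there is a smooth map $\theta_0\colon N\to\mathbb R/\mathbb Z$ that is homotopic to $\theta$ on $M\setminus\Gamma$ and has the form $m\alpha+n\beta$ on each boundary torus. By (a), each $m$ is positive.

The difference $\theta-\theta_0$ lifts to a continuous real function $h$ on $M\setminus\Gamma$. We claim that $h$ is bounded. It suffices to check this near each point of $\Gamma$. There the two local weak leaves are smooth and transverse, and they cut a small solid cylinder into four open quadrants with dense union. The closure of each quadrant in $N$ is a compact box, so $\theta_0$ has a bounded lift on the quadrant. So does $\theta$, by (c). This proves the claim.

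By (b) and the claim, there is $R>0$ such that the increment $\Delta(p,t)$ of $\theta_0$ along $\phi_{[0,t]}(p)$ satisfies $\Delta(p,R)\ge1$ for all $p\in M\setminus\Gamma$. By continuity this holds on all of $N$. Put
$$\theta_1=\theta_0+\frac1R\int_0^R\Delta(\cdot,t)\,dt,\qquad\text{so that}\qquad d\theta_1=\frac1R\int_0^R\phi_t^*d\theta_0\,dt .$$
Then $d\theta_1(X)=\Delta(\cdot,R)/R\geq 1/R$ on $N$. Moreover $d\theta_1(\partial_\alpha)>0$ on $\partial N$, because this holds for every $\phi_t^*d\theta_0$.

Thus $\theta_1^{-1}(0)$ is a compact surface with boundary in $\partial N$. It is everywhere transverse to $X$, and it meets every orbit segment of duration $R$. Along $\partial N$ it is transverse to $\partial_\alpha$, which spans the kernel of the derivative of the blow-down. So the blow-down immerses it in $M$ as a tame Birkhoff section. Every meridian in $\partial N$ crosses it, in the same direction as the flow. Hence its boundary is $\Gamma$ and it is positive. ∎

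### Lozenges and slopes

Assume now that $P=\{|x-y|<1\}$. For $\xi=(a,b)\in P$ put
$$\eta(\xi)=(b+1,a+1),\qquad \Lambda(\xi)=\{a<x<b+1,\ \ b<y<a+1\}.$$
The open rectangle $\Lambda(\xi)$ is a *lozenge*. Its *corners* are its lower left vertex $\xi$ and its upper right vertex $\eta\xi$. Its other two vertices lie on the boundary of the strip. Let
$$B(\xi)=\Lambda(\xi)\cup\Lambda(\eta^{-1}\xi)$$
be the union of the two lozenges with corner $\xi$.

We have $\zeta\in B(\xi)$ exactly when $\xi$ and $\zeta$ are, in some order, the lower left and upper right vertices of a closed rectangle in $P$. This relation is symmetric and $G$-invariant. In particular, the unordered pair $\{\eta\xi,\eta^{-1}\xi\}$ depends $G$-equivariantly on $\xi$.

Let $p\in\widetilde M$ with $Q(p)=(x,y)$, and let $a,b\in\mathbb R$. Define:

* $d^s(p,a)$, the length of the strong stable arc from $p$ to the point over $(a,y)$, or $\infty$ if $(a,y)\notin P$;
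* $d^u(p,b)$, the length of the strong unstable arc from $p$ to the point over $(x,b)$, or $\infty$ if $(x,b)\notin P$.

Both are continuous maps $\widetilde M\times\mathbb R\to[0,\infty]$. Indeed, the strong stable arc of radius $\rho$ about $p$ projects to a horizontal segment whose endpoints depend continuously on $p$. So the conditions $d^s<\rho$ and $d^s>\rho$ are open, and likewise for $d^u$. Hence the *slope*
$$\sigma(p,\xi)=\frac{d^u(p,b)}{d^s(p,a)}\in[0,\infty],\qquad \xi=(a,b)\in\mathbb R^2,$$
is continuous wherever it is not of the form $0/0$ or $\infty/\infty$.

Let $\xi\in P$. On a horizontal side of a lozenge of $B(\xi)$ we have $d^u=0$ or $d^s=\infty$. On a vertical side we have $d^s=0$ or $d^u=\infty$. In each case the other length is finite and positive, except at a corner. So, away from the corners,
$$\sigma(\cdot,\xi)=0\ \text{ over horizontal sides},\qquad \sigma(\cdot,\xi)=\infty\ \text{ over vertical sides}.\tag{1}$$
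Over $B(\xi)$ itself, the slope increases from $0$ to $\infty$ along each orbit, by hyperbolicity.

Fix a continuous nondecreasing $\chi\colon[0,\infty]\to[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty]$. Set
$$f_\xi(p)=\begin{cases}\chi(\sigma(p,\xi))&\text{if }Q(p)\in B(\xi),\\ 0&\text{otherwise.}\end{cases}$$
Then $f_{g\xi}(gp)=f_\xi(p)$ for all $g\in G$, and $f_\xi$ is continuous and nondecreasing along each orbit. By (1), $f_\xi$ is continuous modulo $1$, except over the three corners $\xi$, $\eta\xi$, $\eta^{-1}\xi$.

### The formula

Given $p\in\widetilde M$, choose a periodic point $\xi\in B(Q(p))$, using (C). For $T$ large,
$$\sigma(\phi_{-T}p,\xi)<1\quad\text{and}\quad\sigma(\phi_Tp,\xi)>2 .$$
These conditions persist for nearby $p$ and for larger $T$. Since $M$ is compact, we get a single $T$ and a finite union $Z\subset P$ of $G$-orbits of periodic points with the following property: along every orbit segment of duration $2T$ in $\widetilde M$, some $f_\xi$ with $\xi\in Z$ rises from $0$ to $1$.

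The set $Z'=Z\cup\eta Z\cup\eta^{-1}Z$ is closed, discrete and $G$-invariant. Let $\Gamma$ be the corresponding finite union of closed orbits. Define
$$\boxed{\ \theta(p)=\sum_{\xi\in Z}\big(f_\xi(p)\bmod 1\big)\ \in\ \mathbb R/\mathbb Z.\ }\tag{2}$$

**The sum is locally finite.** We show that each $p\in\widetilde M$ has a neighborhood on which all but finitely many terms vanish modulo $1$. Otherwise there are $p_n\to p$ and distinct points $\xi_n\in Z\cap B(Q(p_n))$ with $1\le\sigma(p_n,\xi_n)\le2$.

Write $Q(p)=(x,y)$. A subsequence of $\xi_n$ converges to a point of the closure of $B(Q(p))$ in $\mathbb R^2$. The limit is not in $P$, because $Z$ is closed and discrete. So it is one of the four vertices $(x,x\pm1)$ and $(y\pm1,y)$. At the first two, $d^s=0$ and $d^u=\infty$. At the last two, $d^s=\infty$ and $d^u=0$. Hence the slopes tend to $\infty$ or to $0$, a contradiction.

Being $G$-invariant, $\theta$ therefore descends to a continuous map on $M\setminus\Gamma$. We check the hypotheses of Lemma 1.

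**(a)** Take a small counterclockwise circle around $\zeta\in Z'$, lifted to a small loop in $\widetilde M$. If $\zeta$ is not one of the three corners of $B(\xi)$, the term $f_\xi$ has degree $0$ on this loop. If $\zeta$ is a corner of a lozenge, it is the lower left or the upper right one. In both cases the circle enters the lozenge through a horizontal side and leaves through a vertical side. By (1), that lozenge contributes $+1$ to the degree. At least one lozenge in the sum has corner $\zeta$, so the total degree is positive.

**(b)** Along an orbit segment of duration $2T$, all the $f_\xi$ are continuous and nondecreasing. All but finitely many are constant, and one rises by $1$. So the increment of $\theta$ is at least $1$.

**(c)** Near a point over $\zeta\in Z'$, the map $\theta$ is the reduction modulo $1$ of a finite sum of functions $f_\xi$ with values in $[0,1]$. This real sum can jump only over the sides of finitely many lozenges. Close enough to $\zeta$, those sides lie in $L^s(\zeta)\cup L^u(\zeta)$. So the real sum is the required lift.

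Lemma 1 now gives a tame positive Birkhoff section. ∎

## 4. A flow with a positive Birkhoff section is positively twisted

In Lemmas 2 and 3, $S$ is a positive Birkhoff section with boundary $\Gamma$, and $Z\subset P$ is the discrete set corresponding to $\Gamma$. Intersection with $S$ defines a class in $H^1(M\setminus\Gamma;\mathbb R)=H^1(N;\mathbb R)$. Represent it by a smooth closed 1-form $\omega$ on $N$. We also write $\omega$ for its $G$-invariant lift to $Q^{-1}(P\setminus Z)$.

**Lemma 2.**

*(i) If a loop $c$ in $\widetilde M$ projects to a counterclockwise simple closed curve in $P\setminus Z$, then $\int_c\omega\ge0$.*

*(ii) Let $g$ be forward at $\xi$. If a path $c$ from a point $p$ to $gp$ lies over $L^s(\xi)\setminus\{\xi\}$ or over $L^u(\xi)\setminus\{\xi\}$, then $\int_c\omega>0$. If $g$ is backward at $\xi$, the integral is negative.*

*Proof.* (i) The fibres of $Q$ are lines. So $c$ is homologous in $Q^{-1}(P\setminus Z)$ to the sum of the meridians of the enclosed points of $Z$. Each meridian has positive intersection number with $S$.

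(ii) We first show that $\omega$ has positive integral on every closed orbit in $N$, including those in $\partial N$. Choose finitely many arcs in $M\setminus\Gamma$, transverse to $S$, joining its components in pairs. Since $S$ lifts to a compact surface in $N$, any two of its interior points are joined by a path of bounded length in $N$ that runs in the interior of $S$ and along at most one of these arcs.

Take an orbit segment of duration $t$ in $M\setminus\Gamma$. Prolong each end by time at most $T$ to reach $S$, and close it up with such a path. Pushing the loop slightly along the flow shows that its intersection number with $S$ is at least $t/T$ minus a constant. The added pieces have bounded length, so
$$\int_{\phi_{[0,t]}(q)}\omega\ \ge\ t/T-C$$
with $C$ independent of $q\in M\setminus\Gamma$ and $t$. By continuity this holds for all $q\in N$. Letting $t\to\infty$ on a closed orbit proves the claim.

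Now let $g$ be forward at $\xi$, and let $\gamma$ be the closed orbit given by $\xi$. The path $c$ descends to a loop in $W\setminus\gamma$, where $W$ is a weak leaf of $\gamma$. This loop is homotopic in $W$ to a positive multiple of $\gamma$. If $\gamma\not\subset\Gamma$, then $W$ misses $\Gamma$ and we are done. If $\gamma\subset\Gamma$, the annulus of $W\setminus\gamma$ containing the loop ends on a closed orbit in $\partial N$. The loop is homotopic in $N$ to a positive multiple of that orbit, and again we are done. For backward $g$, apply this to $g^{-1}$ and the reversed path. ∎

A *notch* is an embedding of $[0,1]^2\setminus\{(1,1)\}$ in $P$ such that:

* horizontal and vertical segments go into stable and unstable leaves respectively, preserving orientations;
* the top and right sides go onto entire half-leaves.

In Fenley's language, this is a perfect fit at an upper right vertex. We use a notch as a coordinate chart, and write $V_x$ for the unstable leaf through $(x,0)$ and $H_y$ for the stable leaf through $(0,y)$. The notch is *periodic* if some $g\ne1$ preserves $V_1$.

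**Lemma 3.** *A flow with a positive Birkhoff section has no periodic notch.*

*Proof.* Suppose that $g\neq1$ preserves $V_1$, with fixed point $\xi\in V_1$. Replacing $g$ by $g^2$ or $g^{-2}$, assume that it preserves the orientations of the foliations and is backward at $\xi$. It then contracts $L^s(\xi)$ and expands $V_1$.

For $x,y<1$ close to $1$, the leaf $V_x$ crosses $L^s(\xi)$ near $\xi$, and $(1,y)$ lies above $\xi$. Hence
$$gV_x=V_{x'},\qquad gH_y=H_{y'},\qquad\text{with } x<x'<1,\quad y<y'<1 .$$
So $g(x,y)=(x',y')$, and letting $y\to1$ gives $g(x,1)=(x',1)$. Thus $g$ preserves $H_1$ and pushes points near its right end further right. By (B), $g$ is forward at its fixed point on $H_1$.

Fix such $x,y$ with $V_x$ and $H_y$ missing the countable set $Z$. Let $c$ be a path in $\widetilde M$, from $p$ to $q$, lying over the broken line $(x,1)\to(x,y)\to(1,y)$. Join $p$ to $gp$ by a path $c_s$ over a segment of $H_1$. Join $q$ to $gq$ by a path $c_u$ over a segment of $V_1$. These two segments contain no fixed point of $g$, so they miss $Z$.

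```
           c_s
  (x,1) o--->---o . . . . . *  missing vertex
        |       |           .
        |       | gc        .
      c |       +----->-----o (1,y')
        |                   |
        |                   ^ c_u
  (x,y) +--------->---------o (1,y)
```

The loop $c\cdot c_u\cdot(gc)^{-1}\cdot c_s^{-1}$ projects to the counterclockwise boundary of an L-shaped hexagon. The integrals of $\omega$ over $c$ and $gc$ are equal. So Lemma 2(i) gives
$$\int_{c_u}\omega\ \ge\ \int_{c_s}\omega .$$
By Lemma 2(ii), the left side is negative and the right side is positive. This is a contradiction. ∎

**Lemma 4** (a special case of [Fe2]). *An Anosov flow that is not $\mathbb R$-covered has a periodic notch, for one of the two choices of orientations.*

*Proof.* **Finding a notch.** Take points $z,z'$ on two distinct stable leaves that are not separated in the leaf space. There are stable leaves $\ell_n$ that meet $L^u(z)$ and $L^u(z')$ in points converging to $z$ and $z'$. By (A), these two unstable leaves are distinct and no leaf occurs infinitely often among the $\ell_n$. Pass to a subsequence and, if necessary, reverse both orientations, so that each $\ell_{n+1}$ is above $\ell_n$. Name the points so that $L^u(z)$ is on the left.

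The rectangles bounded by $\ell_1$, $\ell_n$, $L^u(z)$ and $L^u(z')$ exhaust a foliated chart $[0,2]\times[0,1)$. In it, $(0,y)\to z$ and $(2,y)\to z'$ as $y\to1$.

Let $E$ be the set of $x\in[0,2]$ for which $(x,y)$ converges in $P$ as $y\to1$, and call the limit $(x,1)$. A product neighborhood of such a limit shows that $E$ is open, that the chart extends to $E\times\{1\}$, and that the stable leaf of $(x,1)$ is locally constant in $x$. So $E$ contains $0$ and $2$ but is not all of $[0,2]$. Rescale $x$ so that the component of $0$ in $E$ is $[0,1)$.

Since $1\notin E$, the side $\{1\}\times[0,1)$ is an entire half-leaf. So is $[0,1)\times\{1\}$: if $(x,1)$ converged as $x\to1$, a product neighborhood of the limit would show that $1\in E$. We thus have a notch. The leaf $V_1$ lies entirely below $H_1$, because its upper half does and unstable leaves cross $H_1$ only upwards.

**The notch is periodic.** Let $I=[0,2]\times\{0\}$, and let $p$ lie over $(1,0)$. The elements of $G$ that preserve both orientations form a subgroup of index at most $2$, which acts cocompactly on $\widetilde M$. So there are $t_n\to\infty$ and distinct $g_n$ in this subgroup such that $p_n=g_n\phi_{-t_n}(p)$ converges to a point $p_\infty$.

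The backward flow stretches strong stable leaves. Hence, for large $n$, the segment $g_nI$ contains the projection of the strong stable arc of radius $1$ about $p_n$. These segments therefore run all the way across a fixed product neighborhood of $Q(p_\infty)$ that contains the points $g_n(1,0)$. So $g_nV_1$ meets $g_mI$ for all large $m$ and $n$. Taking $m\neq n$ and $g=g_m^{-1}g_n\ne1$, we get
$$gV_1=V_a,\qquad g^{-1}V_1=V_b,\qquad\text{with } a,b\in[0,2].$$
As $g$ preserves left and right, $a>1$ implies $b<1$. After replacing $g$ by $g^{-1}$ if necessary, we have $a\le1$.

Every stable leaf through $\{1\}\times[0,1)$ meets $V_b$. Applying $g$, every stable leaf through a sufficiently high point of $V_a$ meets $V_1$. If $a<1$, then $V_a$ crosses $H_1$, so these stable leaves lie above $H_1$ and cannot meet $V_1$. Hence $a=1$, and $g$ preserves $V_1$. ∎

**End of the proof.** Suppose that $\phi$ has a positive Birkhoff section $S$. By Lemmas 3 and 4, $\phi$ is $\mathbb R$-covered. It remains to exclude cases 1 and 3 of (C).

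In case 1, the fibration over the circle gives a cohomology class that is positive on every closed orbit. This is impossible, because $\partial S$ is a nonempty positive sum of closed orbits and is null-homologous.

In case 3, take any periodic point $(a,b)$ of $\{|x+y|<1\}$. The square $[a-\frac12,a]\times[\frac12-a,1-a]$, with its upper right vertex removed, is a periodic notch. This contradicts Lemma 3.

So $\phi$ is positively twisted. Together with Section 3, this proves the Theorem. ∎
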